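# Two-bridge knots, flat tori, and knot Floer homology in the double branched cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Grigsby's theorem that $\widehat{HFK}(\Sigma^2(K);\widetilde K,\mathfrak s_0)\cong\widehat{HFK}(S^3;K)$ when $K$ is a two-bridge knot and $\mathfrak s_0$ is the spin Spin$^c$ structure on its double branched cover. The generators and their gradings are both read from straight lines on the torus covering the bridge sphere. We obtain the statement on the chain level, with $\mathbb Z_2$ or $\mathbb Z$ coefficients.

## 1 Introduction

Let $K$ be an oriented knot in $S^3$, let $\pi\colon\Sigma^2(K)\to S^3$ be its double branched cover, and let $\widetilde K=\pi^{-1}(K)$. The construction of Ozsváth and Szabó [12] and Rasmussen [14] gives a group $\widehat{HFK}(\Sigma^2(K);\widetilde K,\mathfrak s)$ for each Spin$^c$ structure $\mathfrak s$. Exactly one of these structures, $\mathfrak s_0$, is spin.

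A Heegaard diagram for $K$ lifts to one for $\widetilde K$, and taking preimages defines a map $f$ on generators. We reprove the following theorem of Grigsby [2, Theorem 4.3], whose full statement appears in Section 3.

**Theorem 3.1** *If $K$ is a two-bridge knot, presented by its Schubert diagram, then $f$ is a chain map and induces an isomorphism*
$$\widehat{HFK}(S^3;K)\cong\widehat{HFK}(\Sigma^2(K);\widetilde K,\mathfrak s_0).$$

As in [2], we show that $f$ reaches every generator in $\mathfrak s_0$, and then compare gradings. Grigsby does the first step by Fox calculus, using the known equality between the number of generators and $|H_1(\Sigma^2(K))|$. For the second she relates the Alexander grading to the Fox determinant, joins the generators by sequences of finger disks, and lifts those disks.

Here both steps come from one picture. The bridge sphere lifts to a flat torus, on which the Heegaard curves are straight. This torus is a Heegaard surface for the lens space $\Sigma^2(K)$, so the homology class of a loop on it is just the height the loop climbs. That identifies the generators. The curves cut the torus into parallelograms, which have Euler measure zero. That forces all generators into one $\delta$–grading. We need no fundamental groups, no Fox calculus, no finger disks, and no earlier computation of knot Floer homology.

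The torus picture is classical [1, Chapter 12]. Grigsby [3] used it to build a four-pointed grid diagram for $\widetilde K$, with Spin$^c$ structures read from coordinates; see also Grigsby, Ruberman and Strle [4]. That is the work closest to ours. For arbitrary knots, Levine [9] treated the Spin$^c$ structure and Alexander grading of $f(\mathbf x)$, and Hendricks [5] proved a rank inequality between the two groups above. The index calculation in Lemma 2.1 is a standard one; compare Lee and Lipshitz [8] and Hendricks, Lipshitz and Sarkar [6]. The principle that straight curves on a four-punctured sphere meet in a single $\delta$–grading is familiar from tangle invariants; see Kotelskiy, Watson and Zibrowius [7].

In Section 2 we fix conventions and lift diagrams and domains for an arbitrary knot. In Section 3 we prove the theorem and work an example.

## 2 Background and conventions

### 2.1 Generators and gradings

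Let $(S,\vec\alpha,\vec\beta,w,z)$ be a doubly-pointed Heegaard diagram for a nullhomologous knot in a rational homology sphere $Y$. The complex $\widehat{CFK}$, whose homology is $\widehat{HFK}$, is freely generated by $\mathbb T_\alpha\cap\mathbb T_\beta$ over $\mathbb Z_2$ or $\mathbb Z$. Its differential counts disks with $n_w=n_z=0$. It preserves the Spin$^c$ structure and the Alexander grading $A$, and lowers the Maslov grading $M$ by one. Hence it lowers $\delta=M-A$ by one.

A *region* is a component of $S-\vec\alpha-\vec\beta$. A region $R$ with $k$ corners has Euler measure $e(R)=\chi(R)-k/4$, and $e$ extends linearly to domains. The point measure $n_{\mathbf x}(D)$ is the sum, over the points of $\mathbf x$, of the average of the four adjacent multiplicities of $D$. We use the following general facts.

* Travel from $\mathbf x$ to $\mathbf y$ along $\vec\alpha$ and return along $\vec\beta$, and let $\epsilon(\mathbf x,\mathbf y)\in H_1(Y)$ be the class of this cycle. Then $\mathbf x$ and $\mathbf y$ lie in the same Spin$^c$ structure if and only if $\epsilon(\mathbf x,\mathbf y)=0$, if and only if a domain connects them [11, Section 2].

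* If $D$ is a domain from $\mathbf x$ to $\mathbf y$, then the definitions in [12] and Lipshitz's index formula $\mu=e+n_{\mathbf x}+n_{\mathbf y}$ [10, Corollary 4.10] give
$$A(\mathbf x)-A(\mathbf y)=n_z(D)-n_w(D),\tag{1}$$
$$\delta(\mathbf x)-\delta(\mathbf y)=\underbrace{e(D)+n_{\mathbf x}(D)+n_{\mathbf y}(D)}_{\mu(D)}-n_w(D)-n_z(D).\tag{2}$$

* If $S$ has genus one and $D$ is the domain of a Whitney disk $\phi$ in $\operatorname{Sym}^1(S)=S$, then
$$\mu(D)=2e(D).\tag{3}$$
This form of the Gauss–Bonnet theorem is the case of Rasmussen's formula $\mu=\Delta\cdot\phi+2e$ [14, Theorem 9.1] in which the diagonal $\Delta$ is empty.

* In a self-conjugate Spin$^c$ structure, the summands of $\widehat{HFK}$ in Alexander gradings $i$ and $-i$ are isomorphic groups [12, Proposition 3.10].

### 2.2 Lifting to the double branched cover

From now on $Y=\Sigma^2(K)$, with covering involution $\tau$. Recall that $H_1(Y)$ has odd order. Also $\tau_*=-1$ on $H_1(Y)$, because $1+\tau_*$ factors through $H_1(S^3)=0$. The spin structure $\mathfrak s_0$ is the only Spin$^c$ structure with $c_1=0$.

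Let $\mathcal H=(S,\vec\alpha,\vec\beta,w,z)$ be a diagram for $K$. The surface $\widetilde S=\pi^{-1}(S)$ is a double cover of $S$ branched at $w$ and $z$. Each curve bounds a disk missing $K$, so it has two lifts, exchanged by $\tau$. These lifts form a doubly-pointed diagram $\widetilde{\mathcal H}$ for $\widetilde K$ (see [9, Section 3]), whose basepoints we again call $w$ and $z$. If $\mathbf x$ is a generator of $\mathcal H$, then
$$f(\mathbf x)=\pi^{-1}(\mathbf x)$$
has one point on each lifted curve, so it is a generator of $\widetilde{\mathcal H}$. We extend $f$ linearly.

For a domain $D$ in $S$, let $\widetilde D$ be the domain whose multiplicity at a point $u\in\widetilde S$ is that of $D$ at $\pi(u)$. The Riemann–Hurwitz formula, applied to each region, gives
$$e(\widetilde D)=2e(D)-n_w(D)-n_z(D).\tag{4}$$

**Lemma 2.1** *For any knot and any diagram, every $f(\mathbf x)$ lies in $\mathfrak s_0$. The map $f$ preserves differences of $A$ and doubles differences of $\delta$.*

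**Proof.** Since $H_1(S^3)=0$, any two generators $\mathbf x,\mathbf y$ are connected by a domain $D$. Then $\widetilde D$ connects $f(\mathbf x)$ to $f(\mathbf y)$, so the image of $f$ lies in one Spin$^c$ structure. The involution $\tau$ preserves $\widetilde{\mathcal H}$ and fixes $f(\mathbf x)$, so it fixes this structure. Thus $c_1=\tau^*c_1=-c_1$, which forces $c_1=0$.

Passing from $D$ to $\widetilde D$ preserves $n_w$ and $n_z$ and doubles the point measures. So the right side of (1) is unchanged, and by (4) the right side of (2) is doubled. $\square$

### 2.3 Diagrams containing a meridian

The theorem in [2] is phrased for stabilized diagrams, so we record why this makes no difference. There, $\beta_g$ is a meridian $m$ of $K$, with $w$ and $z$ on its two sides, and $m$ meets $\vec\alpha$ in a single point $c\in\alpha_g$. Every generator contains $c$.

Cancel the handles of $\alpha_g$ and $m$: erase $\alpha_g$, cut along $m$, and cap off with disks containing $w$ and $z$. Forgetting $c$ identifies the old generators with the new ones and respects Spin$^c$ structures. A domain in the new diagram, with the caps removed, is a domain in the old one with the same $n_w$ and $n_z$. Its Euler measure falls by $n_w+n_z$, while $c$ adds $\frac12(n_w+n_z)$ to each point measure. By (1) and (2), the relative gradings agree.

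The lifted diagram of [2] lies on the unbranched double cover of the old surface. It uses the connected preimage $\widetilde m$ of $m$, one lift of $\alpha_g$, and both lifts of each other curve. Cancelling $\widetilde m$ in the same way gives exactly the lift, in the sense of Section 2.2, of the new diagram. These identifications commute with $f$.

Hence every statement about generators, Spin$^c$ structures and relative gradings holds equally in both conventions. All three of our lemmas are statements of this kind.

## 3 $\widehat{HFK}$ of the lift of a two-bridge knot

We first put coordinates on the Schubert normal form; see [1, Chapter 12] or [13, Section 2]. Let $p>0$ be odd and let $q$ be prime to $p$. On the torus $T=\mathbb R^2/(2\mathbb Z)^2$ put
$$\tau(s,t)=(-s,-t),\qquad h(s,t)=ps-qt\in\mathbb R/2\mathbb Z.$$
The quotient $P=T/\tau$ is a sphere with four branch points. It contains the following arcs:

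* the underbridges $U_1$ and $U_2$, which are the images of $\{t=0\}$ and $\{t=1\}$;
* the overbridges $O_1$ and $O_2$, which are the images of $\{h=0\}$ and $\{h=1\}$.

Cutting $P$ along the underbridges leaves the annulus $0\le t\le1$. In it the overbridges are the $2p$ segments from $(i/p,0)$ to $((i+q)/p,1)$, which is Schubert's rule. Place $P$ in $S^3$, and push the interiors of the $U_i$ below it and those of the $O_i$ above it. This gives the two-bridge knot $K=K(p,q)$, up to a sign convention for $q$. Every two-bridge knot arises in this way.

We then have $T=\pi^{-1}(P)\subset Y$. The two balls bounded by $P$ lift to solid tori, and the disks swept out by pushing the bridges lift to meridian disks. So the closed straight lines
$$a=\{t=0\},\qquad b=\{h=\tfrac12\}$$
are meridians of the two solid tori. Along $a$ the coordinate $t$ is constant, and in one circuit of $b$ it rises by $2p$. Therefore $H_1(Y)=H_1(T)/\langle a,b\rangle\cong\mathbb Z_p$, and
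$$\text{a loop in $T$ along which $t$ rises by $2k$ represents } k\in\mathbb Z_p.\tag{5}$$

The *Schubert diagram* $\mathcal H=(S,\alpha,\beta,w,z)$ is built as follows.

1. Remove small disks about the ends of $U_1$ from $P$, leaving an annulus $P^\circ$. Form the torus $S$ by attaching a tube that surrounds the strand of $K$ below $U_1$.
2. Let $\alpha$ be the arc $U_1\cap P^\circ$, closed up along the tube.
3. Let $\beta=\pi(b)$, the boundary of a regular neighborhood of $O_1$.
4. Let $w$ and $z$ be the ends of $U_2$, ordered according to the orientation of $K$.

The genus two Schubert diagram of [2] has a second tube below $U_2$, carrying the meridian $m$. The cancellation in Section 2.3 turns it into $\mathcal H$.

**Theorem 3.1** (Grigsby) *For any knot $K\subset S^3$ and any doubly-pointed diagram, the image of $f$ lies in the spin Spin$^c$ structure $\mathfrak s_0$.*

*If $K$ is a two-bridge knot with its Schubert diagram, of genus one or two, then*
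$$f\colon\widehat{CFK}(S^3;K)\to\widehat{CFK}(\Sigma^2(K);\widetilde K,\mathfrak s_0)$$
*is an isomorphism of chain complexes. It preserves the Alexander grading and the relative Maslov grading. In particular, for every $i$ it induces an isomorphism*
$$\widehat{HFK}(S^3;K,i)\cong\widehat{HFK}(\Sigma^2(K);\widetilde K,\mathfrak s_0,i).$$

The first assertion is part of Lemma 2.1. For the second we need two more lemmas, both of which take place in $T^\circ=\pi^{-1}(P^\circ)$. This subsurface of $Y$ lies in both $T$ and $\widetilde S$, and the rest of $\widetilde S$ is the lifted tube. The lifts of $\beta$ are $b$ and $\tau b$, which lie in $T^\circ$. The two lifts of $\alpha$ meet $T^\circ$ in the two arcs of $a\cap T^\circ$, one arc each, and $\tau$ exchanges these arcs.

**Lemma 3.2** *The map $f$ is a bijection from the generators of $\mathcal H$ to the generators of $\widetilde{\mathcal H}$ in $\mathfrak s_0$.*

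**Proof.** It is injective because $\pi(f(\mathbf x))=\mathbf x$. A generator of $\widetilde{\mathcal H}$ has one point on $b$ and one on $\tau b$, so it has the form $\{u,\tau v\}$ with $u,v\in a\cap b$. The points $u$ and $\tau v$ lie on different lifts of $\alpha$. Hence $u$ and $v$ lie on the same arc of $a\cap T^\circ$.

Following [2], compare this generator with $\{v,\tau v\}=f(\pi(v))$, which lies in $\mathfrak s_0$. The class $\epsilon$ between them is represented by the loop running from $u$ to $v$ along that arc and returning upward along $b$. If $u\ne v$, the return path is a proper subarc of $b$, so $t$ rises by $2k$ with $0<k<p$. By (5), $\epsilon\neq0$. Thus $\{u,\tau v\}$ lies in $\mathfrak s_0$ exactly when $u=v$. $\square$

**Lemma 3.3** *All generators of $\mathcal H$ have the same $\delta$–grading.*

**Proof.** Since $p$ is odd, $h$ takes the values $0$ and $1$ at the two ends of $U_1$. So $\beta$ separates these ends and is a core of the annulus $P^\circ$. Given generators $\mathbf x$ and $\mathbf y$, go from $\mathbf x$ to $\mathbf y$ along $U_1$ and return along $\beta$. By adding circuits of $\beta$ we can make this loop contractible in $P^\circ$. It then bounds a Whitney disk in $P^\circ$, whose domain $D$ vanishes on every region meeting the tube.

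Consequently $\widetilde D$ is a linear combination of components of $T-(a\cup b\cup\tau b)$. These are parallelograms, so $e(\widetilde D)=0$. By (2), (3) and (4),
$$\delta(\mathbf x)-\delta(\mathbf y)=2e(D)-n_w(D)-n_z(D)=e(\widetilde D)=0.\qquad\square$$

**Proof of Theorem 3.1.** By Section 2.3, the three lemmas apply to the Schubert diagram of either genus. Lemma 3.2 says that $f$ is an isomorphism of groups. By Lemma 3.3 its source lies in one $\delta$–grading, and by Lemma 2.1 so does its target. Both differentials lower $\delta$, so both vanish. Hence $f$ is an isomorphism of chain complexes.

By Lemma 2.1, $f$ preserves differences of $A$. Since $\delta$ is constant on each side, it also preserves differences of $M=A+\delta$. Finally, each homology group is supported in a finite nonempty set of Alexander gradings that is symmetric about $0$. So the constant by which $f$ shifts $A$ is zero. $\square$

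### 3.1 Example: $K(15,4)$

The proof of Lemma 3.2 also counts the generators in the other Spin$^c$ structures, which gives a check against [2]. The points of $a\cap b$ are $u_j=\bigl(\frac{4j+1}{2p},0\bigr)$ for $j\in\mathbb Z_p$. Rising by $2k$ along $b$ carries $u_j$ to $u_{j+qk}$. The two arcs of $a\cap T^\circ$ contain $\frac{p+1}2$ and $\frac{p-1}2$ consecutive points $u_j$.

Choose $d\equiv qk \pmod p$ with $|d|<p/2$. The number of generators whose Spin$^c$ structure differs from $\mathfrak s_0$ by $k$ is then
$$\Bigl(\tfrac{p+1}2-|d|\Bigr)+\Bigl(\tfrac{p-1}2-|d|\Bigr)=p-2|d|.$$
For $K(15,4)$ this gives:

| $k$ | $0$ | $\pm1$ | $\pm2$ | $\pm3$ | $\pm4$ | $\pm5$ | $\pm6$ | $\pm7$ |
|---|---|---|---|---|---|---|---|---|
| generators | 15 | 7 | 1 | 9 | 13 | 5 | 3 | 11 |

These are the numbers of entries in the columns of [2, Table 2].
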